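\documentclass[a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}
\DeclareMathOperator\defect{def}
\DeclareMathOperator\val{val}
\DeclareMathOperator\des{des}
\DeclareMathOperator\Ad{Ad}
\def\GL{{\mathrm{GL}}}
\def\cross{{\mathrm{cr}}}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\title{Twisted polygons and equi-dimensional affine Deligne-Lusztig varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We determine which affine Deligne-Lusztig varieties $X_x(b)$ in the affine flag variety of $\GL_n$ over a local function field are equi-dimensional, for every $b$ and all sufficiently regular $x$. The criterion is a pattern condition on two permutations and does not depend on $b$. As an application, we describe the shrunken cordial elements by pattern avoidance.
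\end{abstract}

\section{Introduction}
Three basic questions about an affine Deligne-Lusztig variety are whether it is non-empty, what its dimension is, and whether all its irreducible components have this dimension. In the affine flag variety, the first two have been answered under a regularity hypothesis. For the third, the literature offers sufficient conditions and counterexamples, but to our knowledge not even a conjectural criterion. In this paper, we answer it for $\GL_n$, under a regularity hypothesis of the same kind.

Let $F=\mathbb F((\varepsilon))$ for a finite field $\mathbb F$, let $L=\overline{\mathbb F}((\varepsilon))$ with Frobenius $\sigma$, and let $G=\GL_n$ with Iwahori subgroup $I\subset G(L)$. For $x$ in the extended affine Weyl group and $b\in G(L)$, we study
\[X_x(b)=\{gI\in G(L)/I\mid g^{-1}b\sigma(g)\in IxI\}.\]
Write $x=u\varepsilon^\lambda v^{-1}$ with $\lambda$ dominant and $u,v\in S_n$. If $\lambda$ is regular enough and large compared to the Newton point $\nu(b)$, then He \cite{He14,He21} shows that $X_x(b)$ is non-empty if and only if the Kottwitz points agree and $v^{-1}u$ has full support. Its dimension is then the virtual dimension $d_x(b)$. The top-dimensional components have been counted in many cases \cite{Sch25,Sad26}.

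Much less is known about the other components. The analogous varieties in the affine Grassmannian are equi-dimensional \cite{HV12}. In the affine flag variety, this holds for $\mathrm{SL}_3$ \cite{Bea09}, for elements with a Coxeter-type finite part \cite{HNY24,SSY23}, and for the \emph{cordial} elements of Mili\'cevi\'c-Viehmann \cite{MV20}, which were classified by Schremmer \cite{Sch22}. G\"ortz-He \cite{GH10} found the first example where it fails, and Trentin-Viehmann \cite{TV21} used a related example to show that the closure of a Newton stratum in $IxI$ need not be a union of strata.

Our criterion needs one new notion. View $v$ and $u$ as words $v(1)\cdots v(n)$ and $u(1)\cdots u(n)$. Write $a\lhd c$ if the letter $a$ stands before $c$ in $v$ and after $c$ in $u$, and $a\prec c$ if it stands before $c$ in both. A \emph{twisted polygon} is a sequence $(p_0,\dots,p_m\mid q_0,\dots,q_k)$ of distinct letters which is increasing up to a cyclic rotation and satisfies
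\[p_0\lhd\dots\lhd p_m,\qquad q_0\lhd\dots\lhd q_k,\qquad q_0\lhd p_m,\qquad p_0\lhd q_k,\]
as well as $p_i\prec q_j$ for all remaining pairs. Its \emph{resolution} $u'$ arises from $u$ by rearranging the subword $p_m\cdots p_0$ to $p_{m-1}\cdots p_0p_m$ and the subword $q_k\cdots q_0$ to $q_0q_k\cdots q_1$. We call the polygon \emph{essential} if $v^{-1}u'$ has full support.

\begin{theorem}[Cf.\ Theorem~\ref{thm:main}]\label{thm:intro}
Suppose that $\lambda-10\rho^\vee$ is dominant, that $\nu(b)\leq\lambda-10\rho^\vee$, and that $X_x(b)\neq\emptyset$. Then $X_x(b)$ is equi-dimensional if and only if $(v,u)$ has no essential twisted polygon. In that case, the closure of $IxI\cap[b]$ in $IxI$ is the union of the strata $IxI\cap[b']$ with $[b']\leq[b]$.
\end{theorem}

For basic $b$, the hypothesis only asks that consecutive entries of $\lambda$ differ by at least $10$, whatever $n$ is. For any fixed $b$, it holds for all sufficiently regular $x$ with the right Kottwitz point. In this range, equi-dimensionality is thus independent of $b$, $\lambda$ and $\mathbb F$. It suffices to test polygons with at most six letters. For $\GL_4$, exactly $16$ pairs $(v,u)$ fail the test, whereas for large $n$ almost all pairs do.

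The same notion explains how far cordiality is from being necessary.
\begin{theorem}[Cf.\ Corollary~\ref{cor:cordial}]
Suppose that $\lambda-2\rho^\vee$ is dominant. Then $x$ is cordial if and only if $(v,u)$ has no twisted polygon at all.
\end{theorem}

To construct components of small dimension, we project to the affine Grassmannian, as in He's proof of the bound $\dim X_x(b)\leq d_x(b)$. The fibres are intersections of two Schubert cells, and a twisted polygon produces a point at which such a fibre has a small tangent space. For the converse, we use purity of the Newton stratification \cite{dJO00,Vie13}. Purity was applied in \cite{MV20} to the whole double coset, which requires cordiality. We instead cover the relevant Newton strata by smaller sets, on which the resulting bound is sharp. These sets are defined by valuations of minors, and are controlled by the inequalities that define Lusztig's cones \cite{Lus93}.

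We do not treat other groups, elements in critical strips, or classes close to the generic one. Equal characteristic is assumed so that we can quote the comparison of $X_x(b)$ with Newton strata from \cite{MV20}.

\section{Pairs of permutations}
\subsection{Group-theoretic setup}
Let $n\geq2$, $\Bbbk=\overline{\mathbb F}$, $\mathcal O=\Bbbk[[\varepsilon]]$ and $K=G(\mathcal O)$. Write $B^+$ and $B^-$ for the upper and lower triangular subgroups, and let $I\subset K$ be the preimage of $B^-(\Bbbk)$. A permutation $w$ acts by $we_s=e_{w(s)}$. The simple coroots are $\alpha_j^\vee$, and $\rho^\vee=\sum_j\frac12j(n-j)\alpha_j^\vee$. We write $\mu\leq\mu'$ if $\mu'-\mu$ is a non-negative combination of simple coroots.

We always consider $x=u\varepsilon^\lambda v^{-1}$ with $\lambda-2\rho^\vee$ dominant, and put $\eta=v^{-1}u$. Such an element lies in a shrunken Weyl chamber, its only length positive element in the sense of \cite{Sch22} is $v$, and $\ell(x)=\langle\lambda,2\rho\rangle+\ell(u)-\ell(v)$.

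A pair $a\lhd c$ is called a \emph{crossing}. For distinct letters, set $\delta(a,c)=1$ if $a>c$ and $\delta(a,c)=0$ otherwise. Let $\cross^+$ and $\cross^-$ count the crossings with $\delta=0$ and $\delta=1$ respectively. Then $\ell(\eta)=\cross^++\cross^-$ and $\ell(u)-\ell(v)=\cross^+-\cross^-$. The virtual dimension is therefore
\begin{equation}\label{eq:virtual}
d_x(b)=\tfrac12\bigl(\ell(x)+\ell(\eta)-\langle\nu(b),2\rho\rangle-\defect(b)\bigr)
=\langle\lambda-\nu(b),\rho\rangle-\tfrac12\defect(b)+\cross^+.
\end{equation}

\subsection{Twisted polygons}
We think of each $s\in\{1,\dots,n\}$ as a \emph{strand} that starts at position $v^{-1}(s)$ and ends at position $u^{-1}(s)$. For $1\leq j<n$, the \emph{cut} $j$ separates the positions $\leq j$ from those $>j$. A strand either lies left of this cut, lies right of it, or \emph{passes} it, to the right or to the left. The \emph{width} $w_j$ is the number of strands passing to the right, which is also the number passing to the left. Thus $\eta$ has full support if and only if $w_j\geq1$ for all $j$. We say that $(a,c)$ \emph{spans} the cut if $a$ passes it to the right and $c$ to the left.

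We shall use the following two elementary facts.
\begin{itemize}
\item If $a\lhd a'$ and $a'$ passes a cut to the right, then so does $a$. If $c'\lhd c$ and $c'$ passes a cut to the left, then so does $c$.
\item Each connected component of the graph of crossings occupies an interval of positions, the same in $v$ and in $u$.
\end{itemize}

For distinct strands, put $\des(r_1,\dots,r_t)=\delta(r_1,r_2)+\dots+\delta(r_t,r_1)$. The sequence is \emph{cyclic} if $\des=1$, i.e.\ if it is increasing up to rotation.

\begin{definition}
A \emph{circuit} is a cyclic sequence $(P\mid Q)=(p_0,\dots,p_m\mid q_0,\dots,q_k)$ such that $P$ and $Q$ are increasing for $\lhd$, we have $q_0\lhd p_m$ and $p_0\lhd q_k$, and $q_j\prec p_i$ never holds.
\end{definition}
The twisted polygons are the circuits with no further crossing between $P$ and $Q$. We speak of a twisted \emph{triangle} if $m+k=1$ and a twisted \emph{square} if $m=k=1$.

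There are two symmetries. The \emph{mirror} reverses both words, and the \emph{time reversal} interchanges $v$ and $u$. In both cases we also rename each strand $s$ as $n+1-s$. They preserve the value of $\delta$ on crossings, as well as circuits and twisted polygons. The mirror interchanges the roles of $P$ and $Q$.

\begin{lemma}\label{lem:subcircuit}
Every circuit $(P\mid Q)$ contains a twisted polygon $(P'\mid Q')$ in which $P'$ and $Q'$ are intervals of $P$ and $Q$.
\end{lemma}
\begin{proof}
A further crossing $q_j\lhd p_i$ gives the smaller circuit $(p_0,\dots,p_i\mid q_j,\dots,q_k)$, and a further crossing $p_i\lhd q_j$ gives $(p_i,\dots,p_m\mid q_0,\dots,q_j)$. Iterate.
\end{proof}

For a twisted polygon, set $\chi_P(j)=1$ if $(p_0,p_m)$ spans the cut $j$ and no member of $P$ lies right of it. Set $\chi_Q(j)=1$ if $(q_0,q_k)$ spans it and no member of $Q$ lies left of it. In all other cases, these numbers are zero.

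\begin{lemma}\label{lem:width}
The width of the cut $j$ for $(v,u')$ is $w_j-\chi_P(j)-\chi_Q(j)$. Hence the polygon is essential if and only if $\chi_P(j)+\chi_Q(j)<w_j$ for all $j$.
\end{lemma}
\begin{proof}
The width is $j$ minus the number of strands lying left of the cut. Suppose that $\alpha$ members of $P$ start, and $\beta$ members end, at positions $\leq j$. If $\alpha$ or $\beta$ equals $m+1$, the number of members lying left of the cut is unchanged. Otherwise it changes from $\max(0,\alpha+\beta-m-1)$ to $\max(0,\alpha+\beta-m)$. So it grows by one exactly if $\alpha,\beta\leq m<\alpha+\beta$, which is the condition $\chi_P(j)=1$. The claim for $Q$ follows by the mirror.
\end{proof}
In particular, both symmetries preserve essential polygons.

\begin{remark}
If $m\geq3$, replacing $P$ by $(p_0,p_1,p_m)$ keeps a polygon essential. Indeed, $\chi_P(j)$ can only grow if $p_1$ passes the cut $j$, and then $w_j\geq2+\chi_Q(j)$. The same applies to $Q$, so six strands suffice.
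\end{remark}

\subsection{Chambers}
Fix a reduced word $\eta=s_{l_1}\cdots s_{l_r}$. Starting from the word $v$, its $t$-th letter interchanges the strands $a\lhd c$ at positions $l_t,l_t+1$. Each crossing occurs exactly once in this way. We identify letters with crossings, and call $l_t$ the \emph{level} of the letter.

A \emph{chamber} $C$ of level $l$ is given by two consecutive letters of level $l$, its first and last \emph{tip}. The letters of level $l-1$ and $l+1$ between the tips are its left and right \emph{corners}. For a function $f$ on the letters, put
\[\kappa_f(C)=\sum_{t\text{ corner}}f(t)-\sum_{t\text{ tip}}f(t).\]
Between the tips, let position $l$ be occupied successively by $p_m,\dots,p_0$ and position $l+1$ by $q_0,\dots,q_k$. We call $(P\mid Q)$ the \emph{boundary} of $C$. The corners are the pairs of consecutive members of $P$ and of $Q$, and the tips are $q_0\lhd p_m$ and $p_0\lhd q_k$. Throughout this time, all of $P$ is to the left of all of $Q$. Any two members of $P$ cross during this time, at a level $<l$, and any two members of $Q$ cross at a level $>l$.

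\begin{lemma}\label{lem:chamber}
We have $\kappa_\delta(C)=\des(P,Q)-2\geq-1$. If equality holds, the boundary of $C$ is a circuit.
\end{lemma}
\begin{proof}
Substitute $\delta(q_0,p_m)=1-\delta(p_m,q_0)$ and $\delta(p_0,q_k)=1-\delta(q_k,p_0)$.
\end{proof}

\subsection{Pairs without essential polygons}\label{sec:prime}
In this section, we assume that $\eta$ has full support, that $w_j\geq2$ for $2\leq j\leq n-2$, and that there is no essential twisted polygon. The only cuts of width one are then $1$ and $n-1$. They are spanned by the \emph{end pairs}
\[\mathbf e_1=(v(1),u(1)),\qquad\mathbf e_2=(u(n),v(n)).\]
The first strand of an end pair is minimal for $\lhd$, and the second is maximal.

A strand $z$ is \emph{between} $a$ and $c$ if $a\lhd z\lhd c$. It is \emph{straight} for $(a,c)$ if moreover $(a,z,c)$ is cyclic, and \emph{twisted} otherwise. A circuit is \emph{inner} if no two consecutive members of $P$ or of $Q$ form an end pair, $P$ does not contain $\mathbf e_2$, and $Q$ does not contain $\mathbf e_1$.

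\begin{lemma}\label{lem:twisted}
Only end pairs have twisted strands. A twisted and a straight strand of the same pair never cross.
\end{lemma}
\begin{proof}
If $z$ is twisted for $(a,c)$, then $(a,c\mid z)$ is a twisted triangle. It is not essential, so $(a,c)$ spans a cut of width one by Lemma~\ref{lem:width}. Let $z'$ be straight, so that $(a,z',c,z)$ is cyclic. If $z\lhd z'$, then $z$ is twisted for $(a,z')$. If $z'\lhd z$, then $z$ is twisted for $(z',c)$. Neither is an end pair, since $a\lhd z'\lhd c$.
\end{proof}

\begin{lemma}\label{lem:inner}
Suppose $\mathbf e_1\neq\mathbf e_2$, and let $(P\mid Q)$ be an inner circuit. Write $a_1=p_0$, $c_1=p_m$, $a_2=q_0$ and $c_2=q_k$.
\begin{enumerate}[(a)]
\item The circuit is a twisted polygon with $m,k\geq1$. There is a cut $2\leq j\leq n-2$ which is spanned by $(a_1,c_1)$ and $(a_2,c_2)$ and passed by no other strand.
\item A straight strand of $(a_1,c_1)$ crosses neither $a_2$ nor $c_2$. A straight strand of $(a_2,c_2)$ crosses neither $a_1$ nor $c_1$.
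\item Neither $(a_1,c_1)$ nor $(a_2,c_2)$ is an end pair.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Choose $(P'\mid Q')$ as in Lemma~\ref{lem:subcircuit}. It is again inner, so $\chi_{P'}$ and $\chi_{Q'}$ vanish at the cuts $1$ and $n-1$. As it is not essential, some cut $2\leq j\leq n-2$ has $w_j=2$ and $\chi_{P'}(j)=\chi_{Q'}(j)=1$. A member of $P\setminus P'$ or $Q\setminus Q'$ would pass this cut as well. Hence $P=P'$ and $Q=Q'$.

(b) By the mirror, it suffices to treat a straight strand $z$ of $(a_1,c_1)$. We cannot have $q_i\prec z$: such a $q_i$ would start before $c_1$ and end before $a_1$, forcing $i=0$ and $i=k$. The relations $z\lhd a_2$ and $c_2\lhd z$ are excluded by $a_1\prec a_2$ and $c_1\prec c_2$. If $z\lhd c_2$, then $(z,c_1\mid Q)$ is an inner circuit. The cut provided by (a) for this circuit is also passed by $a_1$, a contradiction. If $a_2\lhd z$, use $(a_1,z\mid Q)$ and the strand $c_1$ in the same way.

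(c) By the mirror, it suffices to exclude $(a_1,c_1)=\mathbf e_1$. In that case $m\geq2$. The strand $p_1$ is straight, and it lies left of the cut $j$ from (a) because $p_1\prec a_2$. Every strand lying left of this cut is between $a_1$ and $c_1$. By (b) and Lemma~\ref{lem:twisted}, the straight ones among them cross only each other, $a_1$ and $c_1$.

Delete $a_1$ and $c_1$ from both words. The connected component of $p_1$ now consists of strands that lay left of the cut $j$. Let $l\leq j$ be the last position it occupied before the deletion. Then $\{v(2),\dots,v(l)\}=\{u(2),\dots,u(l)\}$, so $w_l=1$. This contradicts $2\leq l\leq n-2$.
\end{proof}

\begin{proposition}\label{prop:word}
There are a reduced word for $\eta$, a set $E$ of letters and a set $T\subseteq\{2,\dots,n-2\}$ with the following properties.
\begin{enumerate}[(i)]
\item Each letter of $E$ has level $1$ or $n-1$, and is the only letter of its level.
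\item Each level $j\in T$ has exactly one chamber $C_j$. It has one left and one right corner, and $\kappa_\delta(C_j)=-1$.
\item Let $R$ consist of $E$ and of corners of the chambers $C_j$, at least one of each $C_j$. Put $\delta'=\delta+\mathbf 1_R$. Then $\kappa_{\delta'}(C)\geq0$ for all chambers $C$, and no tip of any $C_j$ lies in $R$.
\end{enumerate}
\end{proposition}
\begin{proof}
Recall that for a set $J$ of simple reflections, we may write $\eta=\eta_1\eta^\circ\eta_2$ with lengths adding, $\eta_1,\eta_2\in W_J$, and $\eta^\circ$ minimal in $W_J\eta W_J$.

\emph{The case $\mathbf e_1=\mathbf e_2=(a,c)$.} As $w_1=1$, there is a reduced word with a single letter of level $1$, namely $(a,c)$. Let $E$ consist of this letter and let $T=\emptyset$. We have to show that it is a corner of every chamber with $\kappa_\delta=-1$.

Suppose not, and take a twisted polygon in the boundary as in Lemma~\ref{lem:subcircuit}. It has a cut with $\chi_P(j)+\chi_Q(j)\geq w_j$. If $w_j=2$, then $a\in\{p_0,q_0\}$ and $p_0\prec q_0$, which is impossible because $a$ crosses every other strand. So $w_j=1$, and one of the two chains runs from $a$ to $c$. It has an intermediate member, which is straight, while the members of the other chain are twisted. But the strands other than $a,c$ have a connected graph of crossings, by our assumption on the widths. This contradicts Lemma~\ref{lem:twisted}.

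From now on, let $\mathbf e_1\neq\mathbf e_2$. Let $T$ be the set of cuts of width two whose passing strands form an inner twisted square $(a_1,c_1\mid a_2,c_2)$. The cuts in $T^+=T\cup\{1,n-1\}$ divide the positions into blocks. Decompose $\eta$ as above for $J=\{s_j\mid j\notin T^+\}$, and concatenate reduced words of the three factors. Two strands that cross in $\eta^\circ$ start in different blocks and end in different blocks.

\emph{Step 1. No three strands $a\lhd z\lhd c$ cross pairwise in $\eta^\circ$.} Suppose they do. Two strands passing a cut of $T^+$ in the same direction never cross, so $z$ passes no such cut. Hence $z$ stays in the block between two consecutive cuts $j<j'$ of $T^+$, and $(a,c)$ spans both.

If $j\in T$, with square $(a_1,c_1\mid a_2,c_2)$, then every strand staying in this block is between $a_2$ and $c_2$. It is straight by Lemma~\ref{lem:twisted}, so it crosses neither $a_1$ nor $c_1$ by Lemma~\ref{lem:inner}(b). Applied to $z$, this shows $(a,c)=(a_2,c_2)$. Likewise, if $j'\in T$ has the square $(a_1',c_1'\mid a_2',c_2')$, then $(a,c)=(a_1',c_1')$, and $z$ crosses neither $a_2'$ nor $c_2'$. If $j=1$, then $(a,c)=\mathbf e_1$, and if $j'=n-1$, then $(a,c)=\mathbf e_2$.

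Thus $j$ and $j'$ both lie in $T$. We get $a_1,c_1\prec z\prec a_2',c_2'$, and $a_1,c_1$ precede all strands staying in the block. Only $c_1$ and $a_2'$ start in the block and leave it, and only $a_1$ and $c_2'$ enter it and end there. It follows that $c_1$ starts and $a_1$ ends at position $j+1$. Then $w_{j+1}=1$, a contradiction.

By Step 1, each strand moves in only one direction during $\eta^\circ$. So there are exactly $w_j$ letters of level $j$ for $j\in T^+$. We get (i) with $E=\{\mathbf e_1,\mathbf e_2\}$. For $j\in T$, the two letters are $(a_2,c_1)$ and $(a_1,c_2)$, in this order. By Step 1 again, the chamber between them has boundary $(a_1,c_1\mid a_2,c_2)$. This gives (ii).

\emph{Step 2. Chambers with no tip in $R$.} Here $\kappa_{\delta'}\geq\kappa_\delta$, so we may assume $\kappa_\delta(C)=-1$ and have to find a corner in $R$. If no corner is in $E$, the boundary is an inner circuit, since $\mathbf e_1$ has level $1$ and $\mathbf e_2$ has level $n-1$. Lemma~\ref{lem:inner} provides a cut $j\in T$ whose two letters are the tips of $C$. So $C=C_j$, which has a corner in $R$.

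\emph{Step 3. Chambers with a tip in $R$.} The letters of $E$ are not tips. By the symmetries, we may assume that the last tip of $C$ is the left corner $(a_1,c_1)$ of some $C_j$. The first tip of $C$ precedes $C_j$, so the boundary of $C$ is $(P\mid a_2,c_1)$, where $P$ runs from $a_1$ to some strand $c_0$. Since $(a_1,c_1,a_2,c_2)$ is cyclic,
\[\kappa_\delta(C)=\des(P,a_2,c_1)-2=\des(P,a_2,c_2)-1\geq0.\]
In particular, no $C_{j''}$ has a tip in $R$.

The strand $c_0$ starts before $c_1$. Indeed, it is to the left of $c_1$ during $C$, and $c_1\lhd c_0$ would make it pass the cut $j$. Moreover,
\begin{equation}\label{eq:noinner}
\text{no inner circuit $(P'\mid a_2,c_2)$ has a last member of $P'$ starting before $c_1$.}
\end{equation}
For otherwise $c_1$, which ends before $c_2$, would pass the cut from Lemma~\ref{lem:inner}(a).

If $\kappa_\delta(C)=0$, then $(P\mid a_2,c_2)$ is a circuit. By \eqref{eq:noinner} it is not inner, so $C$ has a corner in $E$. Hence $\kappa_{\delta'}(C)\geq0$, provided that the first tip $(a_2,c_0)$ is not in $R$.

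If it were in $R$, it would be the right corner of $C_{j-2}$, whose boundary is then of the form $(a_1',c_1'\mid a_2,c_0)$. The only left corner of $C$ would be the last tip $(a_1',c_0)$ of $C_{j-2}$, so $a_1'=a_1$. Now $c_1'\prec c_0$, and $(a_1,c_1'\mid a_2,c_2)$ is an inner circuit. This contradicts \eqref{eq:noinner}.
\end{proof}

\section{Newton strata}
\subsection{Dimensions and purity}
For a class $[b]$ with the same Kottwitz point as $x$, write $\lambda-\nu(b)=\sum_jn_j(b)\alpha_j^\vee$. Put
\[\mathcal N_b=\{i\in I\mid ix\in[b]\},\qquad\mathcal N_{\leq b}=\bigcup_{[b']\leq[b]}\mathcal N_{b'}.\]
These sets are defined modulo a power of $\varepsilon$, and codimensions are taken in such a truncation. The map $I\times I\to IxI$, $(h,i)\mapsto h^{-1}ix\sigma(h)$, is a universal homeomorphism followed by the multiplication map $(i_1,i_2)\mapsto i_1xi_2$. Thus the Newton stratifications of $I$ and $IxI$ have the same components, codimensions and closure relations.

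We collect the known results that we need.
\begin{theorem}\label{thm:known}
\begin{enumerate}[(a)]
\item \cite{He14,He21} We have $\dim X_x(b)\leq d_x(b)$. If $\nu(b)\leq\lambda-2\rho^\vee$, then $X_x(b)$ is non-empty if and only if $\eta$ has full support, and in that case $\dim X_x(b)=d_x(b)$.
\item \cite{GHKR06,Vie06} If non-empty, the variety $X_\lambda(b)=\{gK\mid g^{-1}b\sigma(g)\in K\varepsilon^\lambda K\}$ has dimension $\langle\lambda-\nu(b),\rho\rangle-\frac12\defect(b)$.
\item \cite{MV20} The variety $X_x(b)$ has an irreducible component of dimension $d$ if and only if $\mathcal N_b$ has one of codimension $\ell(x)-\langle\nu(b),2\rho\rangle-d$.
\item \cite{RR96}, \cite[Theorem~1]{Vie13} The sets $\mathcal N_{\leq b}$ are closed. If $Z\subseteq I$ is irreducible and closed, and $j$ is a break point of its generic Newton polygon, then the locus in $Z$ where $n_j$ exceeds its generic value is empty or of pure codimension one.
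\end{enumerate}
\end{theorem}

By \cite{Kot06}, we have $\sum_j\lceil n_j(b)\rceil=\langle\lambda-\nu(b),\rho\rangle+\frac12\defect(b)$. So by \eqref{eq:virtual}, the codimension that corresponds to the virtual dimension is
\begin{equation}\label{eq:codim}
c(b):=\ell(x)-\langle\nu(b),2\rho\rangle-d_x(b)=\sum_j\lceil n_j(b)\rceil-\cross^-.
\end{equation}
Every component of $\mathcal N_b$ has codimension at least $c(b)$. Since Newton polygons have integral break points, $[b']<[b]$ implies $c(b')>c(b)$.

\subsection{Minors}
For $i\in I$, put $g=v^{-1}iu$, so that $ix$ is $\sigma$-conjugate to $g\varepsilon^\lambda$. Let $\Delta_j$ be the minor of $g$ with rows and columns $A_0=\{j+1,\dots,n\}$, and let $\omega_j$ be the minimum of $\val\Delta_j$ on $I$.

\begin{lemma}\label{lem:newton}
We have $\omega_j\leq\min(j,n-j)$. If $\lambda-10\rho^\vee$ is dominant, then for all $i\in I$,
\[\min\bigl(n_j(ix),\,\omega_j+4\bigr)=\min\bigl(\val\Delta_j,\,\omega_j+4\bigr).\]
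\end{lemma}
\begin{proof}
For subsets $A,B$ of size $n-j$, let $\omega(A,B)$ be the minimal valuation of the minor $\det g_{A,B}$ on $I$. The group $I$ contains all elementary matrices $1+\varepsilon E_{st}$. Hence exchanging one element of $A$ or of $B$ changes $\omega(A,B)$ by at most one. As $\omega(\eta A_0,A_0)=0$, the first claim follows.

Write $\|A\|=\#(A\setminus A_0)$ and $\lambda_A=\sum_{t\in A}\lambda_t$. The number $n_j(ix)$ is the smallest slope of the $\sigma$-linear operator with matrix $M_{AB}=\varepsilon^{\lambda_B-\lambda_{A_0}}\det g_{A,B}$. We have $\lambda_B-\lambda_{A_0}\geq10\|B\|$ and $\omega(A,B)\geq\omega_j-\|A\|-\|B\|$. After conjugation by the diagonal matrix $(\varepsilon^{5\|A\|})_A$, the entry $(A,B)$ therefore has valuation at least $\omega_j+4(\|A\|+\|B\|)$. The entry $(A_0,A_0)$ is $\Delta_j$.

If $\val\Delta_j\geq\omega_j+4$, all slopes are thus at least $\omega_j+4$. Otherwise, the matrix divided by $\varepsilon^{\val\Delta_j}$ is integral, and its reduction has a single non-zero entry, on the diagonal. So the smallest slope is $\val\Delta_j$.
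\end{proof}

Fix a reduced word for $\eta$, and let $B_l(y)$ be the identity matrix with the block $\left(\begin{smallmatrix}0&1\\1&y\end{smallmatrix}\right)$ at positions $l,l+1$. The Iwahori factorization of $v^{-1}Iv$ writes $g$ uniquely as
\[g=g^+\cdot B_{l_1}(y_1)\cdots B_{l_r}(y_r)\cdot g^-,\qquad y\in\mathcal D:=\prod_t\varepsilon^{\delta(t)}\mathcal O.\]
Here $g^+$ ranges over the upper triangular part of $v^{-1}Iv$, and $g^-$ over a group of lower unipotent matrices. So $I$ is the product of $\mathcal D$ with an irreducible factor, and $\val\Delta_j$ depends only on $y$. We regard $\Delta_j$ as a polynomial in $y$ by setting $g^\pm=1$.

By the Cauchy-Binet formula, $\Delta_j$ is a signed sum of monomials, indexed by sequences of sets $A_0,A_1,\dots,A_r=A_0$. If $A_{t-1}$ contains both or neither of $l_t,l_t+1$, then $A_t=A_{t-1}$. If it contains only $l_t$, this element moves to $l_t+1$. If it contains only $l_t+1$, this element either moves to $l_t$, or stays and contributes the factor $y_t$.

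\begin{lemma}\label{lem:cone}
Let $f$ be a function on the letters with $\kappa_f(C)\geq0$ for all chambers, and give $y_t$ the weight $f(t)$. Then every monomial of $\Delta_j$ has weight at least $\sum_{l_t=j}f(t)$.
\end{lemma}
\begin{proof}
Put $H_t(l)=\#(A_t\cap[1,l])-\#(A_0\cap[1,l])\geq0$. This number changes only at letters of level $l$. So it has a constant value $H(C)$ on each chamber of level $l$, and vanishes outside these chambers. Checking the cases above, the exponent of $y_t$ is
\[\mathbf 1_{l_t=j}+H_t(l_t-1)+H_t(l_t+1)-H_{t-1}(l_t)-H_t(l_t).\]
The weight is therefore $\sum_{l_t=j}f(t)+\sum_CH(C)\kappa_f(C)$.
\end{proof}

\subsection{The contact locus}
Let $\mathcal C\subseteq I$ be the closed set where $\val\Delta_j\geq\omega_j+4$ for all $j$. It depends only on $(v,u)$, and we may study it inside $\mathcal D$ for any reduced word.

\begin{proposition}\label{prop:contact}
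Suppose that $\eta$ has full support and that there is no essential twisted polygon. Then every irreducible component of $\mathcal C$ has codimension at most $\sum_j(\omega_j+4)-\cross^-$.
\end{proposition}
\begin{proof}
We use induction on $n$.

\emph{Case 1. Some cut $2\leq j\leq n-2$ has width one.} Let $(a,c)$ span it, and choose a reduced word in which $(a,c)$ is the only letter of level $j$. Denote its variable by $y$, so $\Delta_j=\pm y$ and $\omega_j=\delta(a,c)$. The \emph{left piece} is the pair of subwords of $v$ and $u$ formed by $a$, $c$ and the strands lying left of the cut. The \emph{right piece} is defined in the same way. We rename their strands in increasing order.

The letters of level $\leq j$ form a reduced word for the left piece, and those of level $\geq j$ form one for the right piece. Letters of level $<j$ commute with letters of level $>j$. It follows that, up to sign, the $\Delta_l$ with $l\leq j$ are the minors of the left piece, and those with $l\geq j$ are the minors of the right piece.

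Both pieces have full support. Suppose the left piece had an essential polygon. For the cuts $l\leq j$, the numbers $w_l,\chi_P(l),\chi_Q(l)$ are the same in the piece as in $(v,u)$. In particular $\chi_P(j)=\chi_Q(j)=0$. If $\chi_P(l)=1$ or $\chi_Q(l)=1$ for some $l>j$, then the chain in question runs from $a$ to $c$, and its value at $j$ is also $1$. So this does not happen, and the polygon is essential for $(v,u)$, a contradiction. By the mirror, the right piece has no essential polygon either.

Now $\mathcal C$ is the intersection of the preimages of the contact loci of the two pieces. Both lie in the affine subspace $\{\val y\geq\omega_j+4\}$, which has codimension $4$. So the components of $\mathcal C$ have codimension at most the sum of the two inductive bounds minus $4$. This is the claim, as the two bounds add up to $\sum_l(\omega_l+4)-\cross^-+(\omega_j+4-\delta(a,c))$.

\emph{Case 2. There is no such cut.} Take the word and the sets $E,T$ from Proposition~\ref{prop:word}. At a level occupied by a letter of $E$, the minor is that letter's variable up to sign. For $j\in T$, the minor $\Delta_j$ has two monomials, the product of the two tips of $C_j$ and the product of its two corners. As $\kappa_\delta(C_j)=-1$, the latter has weight $\omega_j$ and the former has weight $\omega_j+1$ with respect to $\delta$. So on $\mathcal C$, we have $\val y_t>\delta(t)$ for all $t\in E$ and for at least one corner $t$ of each $C_j$. Thus $\mathcal C$ is covered by the finitely many affine subspaces
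\[\mathcal D_R=\prod_t\varepsilon^{\delta'(t)}\mathcal O,\qquad\delta'=\delta+\mathbf 1_R,\]
with $R$ as in Proposition~\ref{prop:word}(iii).

Fix $R$ and put $N_l=\sum_{l_t=l}\delta'(t)$. By Lemma~\ref{lem:cone}, we have $\val\Delta_l\geq N_l$ on $\mathcal D_R$. We claim that $N_l\leq\omega_l+4$. By the same lemma, it suffices to show that a monomial of $\Delta_l$ contains at most four variables from $R$.

Let $j\leq l<j'$ be the nearest elements of $T$. In any sequence $(A_t)$ for $\Delta_l$, the set $A_t\cap[1,j]$ is empty outside $C_j$. Inside $C_j$ it is contained in $\{j\}$, because an element moving further left at the only left corner could not return. So the only variable of level $<j$ that can occur is the left corner of $C_j$. Applying this argument to the complements of the $A_t$, the only variable of level $>j'$ that can occur is the right corner of $C_{j'}$. Since the tips are not in $R$, only the four corners of $C_j$ and $C_{j'}$ remain. If $j$ or $j'$ does not exist, its two corners are replaced by at most one letter of $E$. This proves the claim.

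Hence $\mathcal C\cap\mathcal D_R$ is cut out of $\mathcal D_R$ by $\sum_l(\omega_l+4-N_l)$ equations. The codimension of $\mathcal D_R$ in $\mathcal D$ is $\sum_lN_l-\cross^-$. Krull's principal ideal theorem finishes the proof.
\end{proof}

\section{Equi-dimensionality}
We can now state our main result.
\begin{theorem}\label{thm:main}
Let $x=u\varepsilon^\lambda v^{-1}$ be such that $\lambda-10\rho^\vee$ is dominant and $v^{-1}u$ has full support. Let $\nu(b)\leq\lambda-10\rho^\vee$.
\begin{enumerate}[(a)]
\item If $(v,u)$ has an essential twisted polygon, then $X_x(b)$ has irreducible components of dimension $d_x(b)$ and of smaller dimension.
\item Otherwise, $X_x(b)$ is equi-dimensional of dimension $d_x(b)$, and $\mathcal N_b$ is dense in $\mathcal N_{\leq b}$.
\end{enumerate}
\end{theorem}
Together with Theorem~\ref{thm:known}(a), this gives Theorem~\ref{thm:intro}. We first draw some consequences, and then give the proof in Sections \ref{sec:small} and \ref{sec:proof}.

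\begin{example}
For $n\leq3$ there is no essential polygon, in agreement with \cite{Bea09}. For $n=4$, a polygon on four strands is never essential, by Lemma~\ref{lem:width}. Resolving a triangle lowers the length by at least three, so an essential triangle forces $\eta=w_0$. We find that $X_x(b)$ fails to be equi-dimensional exactly if $\eta=w_0$ and one of $(v(1),v(2),v(3))$ and $(v(2),v(3),v(4))$ is not cyclic. This happens for $16$ of the $24$ choices of $v$.
\end{example}

The elements with $u=1$ index the Ekedahl-Oort strata of $X_\lambda(b)$.
\begin{corollary}
In the situation of Theorem~\ref{thm:main}, let $x=\varepsilon^\lambda\eta$. Then $X_x(b)$ is equi-dimensional if and only if $\ell(\eta t)=\ell(\eta)-1$ for every reflection $t$ such that $\eta t<\eta$ and $\eta t$ has full support.
\end{corollary}
\begin{proof}
Every crossing has $\delta=1$. So the twisted polygons are exactly the triples $a\lhd z\lhd c$, and their resolution interchanges $a$ and $c$. Interchanging a crossing pair lowers the length by one if and only if no strand is between them.
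\end{proof}

\begin{corollary}
As $n\to\infty$, the proportion of pairs $(v,u)\in S_n\times S_n$ with an essential twisted polygon tends to $1$.
\end{corollary}
\begin{proof}
Choose $v$ and $\eta$ independently and uniformly. With probability tending to $1$, the element $\eta$ has full support. Split the starting positions into $\lfloor n/3\rfloor$ disjoint triples. Independently, each gives a twisted triangle with probability $1/12$. The expected number of cuts of width one is $\sum_jj(n-j)/\binom nj$, which is bounded. By Lemma~\ref{lem:width}, each such cut prevents at most one of these triangles from being essential.
\end{proof}

Recall that $x$ is cordial if $\dim X_x(b_x)=d_x(b_x)$ for the generic class $[b_x]$ of $IxI$. The next result extends the pattern criterion of \cite[Theorem~1.2(c)]{MV20} for $\GL_n$ from the dominant chamber to all Weyl chambers.
\begin{corollary}\label{cor:cordial}
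Let $\lambda-2\rho^\vee$ be dominant. Then $x$ is cordial if and only if $(v,u)$ has no twisted polygon, or equivalently, no twisted triangle and no twisted square.
\end{corollary}
\begin{proof}
Deleting the intermediate members of both chains turns a twisted polygon into a triangle or a square. By \cite{Sch22}, $x$ is cordial if and only if the distance from $v$ to $u$ in the quantum Bruhat graph is $\ell(\eta)$. This does not depend on $\lambda$, so we may assume that $\lambda-10\rho^\vee$ is dominant.

If there is no twisted polygon, then $\kappa_\delta\geq0$ by Lemmas \ref{lem:subcircuit} and \ref{lem:chamber}. Lemma~\ref{lem:cone} gives $\sum_j\omega_j\geq\cross^-$, and Lemma~\ref{lem:newton} gives $n_j(b_x)=\omega_j$. So $c(b_x)\geq0$. Since $\mathcal N_{b_x}$ has codimension zero, $c(b_x)=0$ and $x$ is cordial.

If there is a twisted polygon, Lemma~\ref{lem:rotation} and Proposition~\ref{prop:small} below produce a class $[b]$ and a component of $X_x(b)$ of dimension less than $d_x(b)$. This is impossible for cordial $x$ by \cite{MV20}.
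\end{proof}

\subsection{Components of small dimension}\label{sec:small}
\begin{lemma}\label{lem:rotation}
Let $\lambda-10\rho^\vee$ be dominant, and let $\zeta$ be a power of the cycle $s\mapsto s+1\bmod n$. There is an element $\tilde x=(\zeta u)\varepsilon^{\tilde\lambda}(\zeta v)^{-1}$ with $X_{\tilde x}(b)\cong X_x(b)$ and $d_{\tilde x}(b)=d_x(b)$ for all $b$, such that $\tilde\lambda-8\rho^\vee$ is dominant and $\tilde\lambda\geq\lambda-2\rho^\vee$.
\end{lemma}
\begin{proof}
There is $\mu\in\{0,1\}^n$ such that $\tau=\zeta\varepsilon^\mu$ normalizes $I$. Take $\tilde x=\tau x\tau^{-1}$, so $\tilde\lambda=\lambda+u^{-1}\mu-v^{-1}\mu$. Differences of consecutive entries change by at most $2$, and the $j$-th partial sum by at most $\min(j,n-j)$.
\end{proof}
Renaming the strands by $\zeta$ preserves cyclic sequences, hence twisted polygons, and it does not change $v^{-1}u'$. So we may arrange that a given polygon is increasing.

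\begin{proposition}\label{prop:small}
Consider a twisted polygon with $p_0<\dots<p_m<q_0<\dots<q_k$ and resolution $u'$. Put $x'=\varepsilon^\lambda v^{-1}u'$. If $X_{x'}(b)\neq\emptyset$, then $X_x(b)$ has an irreducible component of dimension less than $d_x(b)$.
\end{proposition}
\begin{proof}
Let $z=k_1\varepsilon^\lambda k_2^{-1}$ with $k_1,k_2\in K$. Since $\lambda$ is regular, the cosets $\bar k_1B^-$ and $\bar k_2B^+$ of the reductions depend only on $z$. We have $z\in IxI$ if and only if $\bar k_1\in B^-uB^-$ and $\bar k_2\in B^-vB^+$.

Put $B_1=uB^-u^{-1}$ and $B_2=vB^+v^{-1}$, and let $\mathfrak n_1,\mathfrak n_2,\mathfrak n^-$ be the nilradicals of the Lie algebras of $B_1,B_2,B^-$. The elementary map $e_s\mapsto e_{s'}$ lies in $\mathfrak n_1$ if $s'$ ends after $s$, in $\mathfrak n_2$ if $s'$ starts before $s$, and in $\mathfrak n^-$ if $s'>s$.

Define $\gamma\in B^-(\mathbb F)$ and $\beta\in B_2(\mathbb F)$ by
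\begin{align*}
\gamma e_{p_i}&=e_{p_i}+\dots+e_{p_m},&\gamma e_{q_i}&=e_{q_i}-e_{q_{i+1}}\quad(i<k),\\
\beta e_{p_m}&=e_{p_0}+\dots+e_{p_m},&\beta e_{q_i}&=e_{q_i}-e_{q_{i-1}}\quad(i>0),
\end{align*}
all other basis vectors being fixed. Comparing the spans of the last columns shows $\gamma uB^-=\beta u'B^-$.

By assumption, there is $i\in I$ with $ix'\in[b]$. We may replace $b$ by
\[(\beta u')\,ix'\,(\beta u')^{-1}=(\beta u'i)\,\varepsilon^\lambda\,(\beta v)^{-1},\]
whose two cosets are $\gamma uB^-$ and $vB^+$. The fibre of $X_x(b)\to X_\lambda(b)$ over the base point is then
\[\{hB^-\mid h^{-1}\gamma u\in B^-uB^-,\ \sigma(h)^{-1}v\in B^-vB^+\}\subseteq G/B^-.\]
This is the intersection of the orbits of $\gamma B_1\gamma^{-1}$ and $B_2$ through the base point. Let $t(\gamma)$ be the dimension of the intersection of their tangent spaces at that point. By Theorem~\ref{thm:known}(b) and \eqref{eq:virtual}, it suffices to show $t(\gamma)<\cross^+$.

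The number $t(\gamma)$ makes sense for every $\gamma\in B^-$, and counting roots gives $t(1)=\cross^+$. Taking orthogonal complements for the trace form, we see that
\[t(\gamma)-\dim\mathfrak s(\gamma),\qquad\text{where }\mathfrak s(\gamma)=\Ad(\gamma)\mathfrak n_1\cap\mathfrak n_2\cap\mathfrak n^-,\]
is independent of $\gamma\in B^-$. We have to prove $\dim\mathfrak s(\gamma)<\dim\mathfrak s(1)$.

Decompose $\Bbbk^n$ into the spans of $P$, of $Q$ and of the remaining strands. This splits $\mathfrak s(\gamma)$ into nine blocks. Conjugation by the diagonal torus preserves their dimensions and contracts $\gamma$ to $1$. By semicontinuity, no block of $\mathfrak s(\gamma)$ is larger than the corresponding block of $\mathfrak s(1)$.

Consider the block of maps from the span of $P$ to the span of $Q$. Its intersection with $\mathfrak n_2$ is spanned by $\xi\colon e_{p_m}\mapsto e_{q_0}$, and $\xi\in\mathfrak s(1)$ because $q_0\lhd p_m$ and $q_0>p_m$. On the other hand,
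\[\gamma^{-1}\xi\gamma\,e_{p_0}=e_{q_0}+\dots+e_{q_k},\]
and $q_k$ ends before $p_0$. So $\xi\notin\Ad(\gamma)\mathfrak n_1$, and this block becomes strictly smaller.
\end{proof}

\subsection{Proof of the Theorem}\label{sec:proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:known}(a), the variety $X_x(b)$ is non-empty of dimension $d_x(b)$.

(a) After applying Lemma~\ref{lem:rotation}, the essential polygon is increasing, and we still know that $\lambda-2\rho^\vee$ is dominant and $\geq\nu(b)$. As $v^{-1}u'$ has full support, Theorem~\ref{thm:known}(a) gives $X_{x'}(b)\neq\emptyset$. Now apply Proposition~\ref{prop:small}.

(b) We have $n_j(b)\geq5j(n-j)\geq\omega_j+4$. By Lemma~\ref{lem:newton}, the set $\mathcal C$ is defined by the inequalities $n_j\geq\omega_j+4$, so it contains $\mathcal N_{\leq b}$. Let $Z$ be an irreducible component of $\mathcal N_{\leq b}$, and choose a component $Z_0\supseteq Z$ of $\mathcal C$.

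Suppose that an irreducible closed set $Z_t\supsetneq Z$ has been constructed. Its generic Newton point is not $\leq\nu(b)$. So its polygon has a break point $j$ at which the generic value $y$ of $n_j$, an integer, satisfies
\[\omega_j+4\leq y<n_j(b).\]
By Theorem~\ref{thm:known}(d), the locus $\{n_j>y\}$ in $Z_t$ has a component $Z_{t+1}\supseteq Z$ of codimension one. No pair $(j,y)$ is used twice, so we reach $Z$ after at most $\sum_j(\lceil n_j(b)\rceil-\omega_j-4)$ steps. By Proposition~\ref{prop:contact} and \eqref{eq:codim},
\[\operatorname{codim}Z\leq\sum_j\lceil n_j(b)\rceil-\cross^-=c(b).\]

Let $[b']\leq[b]$ be the generic class of $Z$. Then $Z$ is the closure of a component of $\mathcal N_{b'}$, so $c(b')\leq\operatorname{codim}Z\leq c(b)$. This forces $[b']=[b]$ and $\operatorname{codim}Z=c(b)$. Hence $\mathcal N_b$ is dense in $\mathcal N_{\leq b}$ and of pure codimension $c(b)$. By Theorem~\ref{thm:known}(c), every irreducible component of $X_x(b)$ has dimension $d_x(b)$.
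\end{proof}

\end{document}
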